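\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{section}{part}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathcal G}
\newcommand{\XX}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\subjclass[2020]{05E05, 17B37}

\begin{document}
\title{Ribbon Functions from One Commutation Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Lam1} Lam proved that the map sending a partition to its
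Lascoux--Leclerc--Thibon ribbon function is a homomorphism of modules over a
Heisenberg algebra. We give a short elementary proof of this theorem, and with
it of:
\begin{itemize}
\item the symmetry of the ribbon functions,
\item the ribbon Pieri and Murnaghan--Nakayama rules,
\item the ribbon Cauchy identities and the conjugation formula.
\end{itemize}
The two triangular factorisations of a $2\times2$ matrix give the commutation
relation between adding and removing horizontal ribbon strips. Earlier proofs
also need a separate argument to show that the operators adding strips commute
with each other. We show that this is a formal consequence of the first
relation, because a normal operator which raises degree is zero.
\end{abstract}
\maketitle

\part*{Introduction}

Fix an integer $n\ge1$. The \emph{ribbon functions} of Lascoux, Leclerc and
Thibon \cite{LLT} are the series
\[
\G_{\la/\mu}(X;q)=\sum_T q^{s(T)}\mathbf x^{w(T)},
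\]
in which $T$ runs over semistandard $n$-ribbon tableaux of shape $\la/\mu$,
counted by spin and weight. One writes $\G_\la$ when $\mu$ is the $n$-core of
$\la$. Kashiwara, Miwa and Stern \cite{KMS} constructed an action of a
Heisenberg algebra $H$ on the Fock space $\F$, which has a basis
$\{\ket\la\}$ indexed by partitions. The main theorem of Lam's paper
\cite{Lam1} says that
\[
\Phi:\F\longrightarrow\Lambda(q),\qquad \ket\la\longmapsto\G_\la
\]
is a homomorphism of $H$-modules. Our purpose is to give a simpler proof of
this statement (Theorem \ref{thm:map}) and of the identities that accompany it
in \cite{Lam1}. For arbitrary $n$ and arbitrary $n$-cores we prove:
\begin{itemize}
\item The Pieri rule and its dual (Theorem \ref{thm:pieri}):
\[
h_k[(1+q^2+\cdots+q^{2(n-1)})X]\,\G_\la=\sum_\mu q^{s(\mu/\la)}\G_\mu ,
\]
where $\mu/\la$ runs over horizontal strips of $k$ ribbons.
\item The Cauchy identity and its dual (Theorems \ref{thm:cauchy} and
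\ref{thm:inv}):
\[
\sum_\la\G_\la(X;q)\G_\la(Y;q)=\prod_{i,j}\prod_{k=0}^{n-1}
\frac1{1-q^{2k}x_iy_j},
\]
where $\la$ runs over the partitions with a given $n$-core.
\item The formula $\omega_n(\G_{\la/\mu})=\G_{\la'/\mu'}$ for an algebra
involution $\omega_n$ of $\Lambda(q)$ (Theorem \ref{thm:inv}).
\item The Murnaghan--Nakayama rule in terms of Lam's border ribbon strips
(Theorem \ref{thm:mn}).
\end{itemize}

Let $V(x)$ be the generating series of the operators which add horizontal
ribbon strips, and let $V^*(y)$ be its adjoint. Behind all of these results
are the two relations
\begin{align}
V^*(y)V(x)&=\prod_{k=0}^{n-1}\frac1{1-q^{2k}xy}\;V(x)V^*(y),
\tag{A}\label{eq:A}\\
V(x)V(z)&=V(z)V(x).\tag{B}\label{eq:B}
\end{align}
In \cite{Lam1} they enter through \cite{KMS}, and so depend on $q$-wedges and
affine Hecke algebras. Van Leeuwen \cite{vL} proved \eqref{eq:A} by a
bijection. Haglund, Haiman and Loehr \cite{HHL} gave a combinatorial proof
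that the ribbon functions are symmetric, which amounts to \eqref{eq:B}. More
recently, symmetry and Cauchy identities have been obtained from Yang--Baxter
equations for vertex models \cite{CGKM,ABW}; see also \cite{BBBG,CFYZZ}.

The closest earlier work, and the simplest complete treatment that we know, is
Lam's second proof \cite{Lam2}. It has two independent halves. Relation
\eqref{eq:B} is proved by a case analysis of monomials in $n+1$ consecutive
ribbon operators, followed by an induction \cite[Theorem 3]{Lam2}. Relation
\eqref{eq:A} is proved by applying an exchange identity one diagonal at a
time. The correction factor in that identity is assembled from an infinite
family of auxiliary operators treated as power sums, and is controlled by a
proposition of van Leeuwen and three lemmas
\cite[Proposition 9, Lemmas 10--12]{Lam2}.

From \cite{Lam2}, which builds on \cite{Fom,FG}, we take the ribbon
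operators, their elementary relations, and the idea of exchanging one diagonal
at a time. We simplify the argument in three places.
\begin{enumerate}
\item The first half disappears: \eqref{eq:B} follows from \eqref{eq:A} in a
few lines (Theorem \ref{thm:commute}). The linear algebra used is familiar,
but we have not seen it applied in this way. Even in the general theory of
\cite{Lam3}, relation \eqref{eq:B} is a separate hypothesis.
\item We define the correction factor directly, by counting the beads in a
window of length $n$. The auxiliary operators and their analysis are then
unnecessary, and the exchange identity becomes a product of $2\times2$
matrices (Lemma \ref{lem:exchange}).
\item The Murnaghan--Nakayama rule comes from a one-line recursion for the
logarithmic derivative of $V(x)$. This replaces the cancellation over
equivalence classes of pairs of strips in \cite{Lam1}.
\end{enumerate}
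The passage from \eqref{eq:A} to Pieri and Cauchy formulae is the usual one
for vertex operators; compare \cite{Fom,Lam3,BBBG}. We assume only the abacus
and classical facts about symmetric functions. Representation theory is quoted
just to recognise our operators as those of \cite{KMS} and to define the
global basis.

\medskip
\textbf{Organisation.} Two preliminary sections fix notation. Part
\ref{part:fock} proves \eqref{eq:A} and \eqref{eq:B}. Part \ref{part:sym}
deduces the main theorem and the Pieri, Cauchy and conjugation formulae. Part
\ref{part:comb} treats border ribbon strips, and nothing earlier depends on
it.

\section*{Partitions and Ribbons}

Diagrams are drawn in English notation, and the square in row $r$ and column
$c$ lies on diagonal $c-r$. A \emph{ribbon} is a connected skew shape with $n$
squares and no $2\times2$ block. It has one square on each of $n$ consecutive
diagonals $i,\dots,i+n-1$. We call $i$ its \emph{position} and the square on
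diagonal $i+n-1$ its \emph{head}. Its \emph{spin} is one less than its number
of rows, and the spin $s$ of a tiling is the total spin of its ribbons.

Place \emph{beads} at the integers $\la_r-r+1$ for $r\ge1$. We use the
standard abacus description of ribbons (see \cite[\S2.7]{JK} or \cite{vL}):
\begin{quote}
Adding a ribbon at position $i$ is the same as moving a bead from $i$ to an
empty place $i+n$. The spin of the ribbon is the number of beads strictly
between $i$ and $i+n$.
\end{quote}
Removing ribbons from $\la$ for as long as possible always ends at the same
partition, the \emph{$n$-core} $\tilde\la$.

A \emph{horizontal ribbon strip} is a tiling of a skew shape by ribbons in
which the square above each head lies outside the shape. Its conjugate is a
\emph{vertical ribbon strip}. A \emph{semistandard ribbon tableau} of shape
$\la/\mu$ and weight $\alpha$ is a chain of partitions from $\mu$ to $\la$
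whose $j$th step is a horizontal strip of $\alpha_j$ ribbons. The following
reformulation is well known, and we prove it for completeness.

\begin{lem}\label{lem:strip}
A tiling of $\mu/\la$ is a horizontal ribbon strip if and only if its ribbons
can be added to $\la$ one at a time in strictly increasing order of position.
\end{lem}
\begin{proof}
Suppose the ribbons are added in increasing order. The square above the head
of the ribbon at position $i$ is on diagonal $i+n$, which no earlier ribbon
meets. So it belongs to $\la$ or lies above the first row.

Conversely, let $R$ be a ribbon of largest position in a horizontal strip. We
claim that no square of another ribbon lies immediately to the right of or
below $R$. If there are such squares, choose one, $b$, on the largest possible
diagonal. Suppose $b$ is to the right of $a\in R$. Then $a$ is not the head of
$R$, so $R$ continues upwards from $a$, and the choice of $b$ forces the
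square above $b$ to be in $R$. Thus in every case $b$ is below a square of
$R$. It is therefore not a head, and its ribbon continues to the square $b'$
on its right. The choice of $b$ forces the square above $b'$ to be in $R$, and
then $b'$ contradicts that choice.

So $R$ can be removed from $\mu$, and induction gives a weakly increasing
order. The order is strict because two successive moves cannot both take a
bead from the same place.
\end{proof}

The numbers of squares on the diagonals of $\mu/\la$ determine the positions
of the ribbons. Hence a shape carries at most one horizontal strip, and
likewise at most one vertical strip. We write $s(\mu/\la)$ for the spin of the
strip in question.

\section*{Symmetric Functions}

Let $\Lambda(q)$ be the ring of symmetric functions over $\C(q)$. The bases
$h_\la,e_\la,p_\la,s_\la$, the Hall inner product and the $\C(q)$-linear
involution $\omega$ are as in \cite{Mac}. The adjoint of multiplication by $f$
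is $f^\perp$. Thus $p_k^\perp=k\,\partial/\partial p_k$, and adjoining a
variable $t$ to $g\in\Lambda(q)$ gives $g(X,t)=\sum_kt^kh_k^\perp g$. Put
\[
a_k=1+q^{2k}+\cdots+q^{2k(n-1)},\qquad
\kappa_m(z)=\prod_{j=0}^{m-1}\frac1{1-q^{2j}z}.
\]
The plethysm $\Upsilon(f)=f[(1+q^2+\cdots+q^{2(n-1)})X]$ is the
$\C(q)$-algebra map with $p_k\mapsto a_kp_k$. Since
$\log\kappa_n(z)=\sum_{k\ge1}a_kz^k/k$, we have
\begin{equation}\label{eq:kernel}
\prod_i\kappa_n(x_it)=\sum_{k\ge0}\Upsilon(h_k)\,t^k .
\end{equation}

\part{The Fock Space and the Heisenberg Algebra}\label{part:fock}

\section{Ribbon Operators}

Let $\F$ be the $\C(q)$-vector space with basis $\{\ket\la\}$, graded by
$|\la|$. Give it the bilinear form for which this basis is orthonormal. We
write $A^*$ for the adjoint of an operator $A$, and $\bra\mu A\ket\la$ for its
matrix entries. As in \cite{Lam2}, set $u_i\ket\la=q^s\ket\mu$ if $\mu/\la$ is
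a ribbon of position $i$ and spin $s$, and $u_i\ket\la=0$ if there is no such
$\mu$. The adjoint $d_i=u_i^*$ moves a bead from $i+n$ to $i$, again with a
factor $q$ for each bead jumped.

\begin{lem}\label{lem:rel}
The following relations hold.
\begin{enumerate}
\item[(a)] $u_iwu_i=0$ if $w$ is a product, possibly empty, of operators $u_j$
with $j>i$.
\item[(b)] $u_iu_j=u_ju_i$ if $|i-j|>n$.
\item[(c)] $u_id_j=d_ju_i$ if $i\ne j$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the place $i$ is emptied by $u_i$ and is not refilled by $w$. If
$|i-j|>n$, the moves occur in disjoint intervals, which gives (b) and this
case of (c). If $|i-j|=n$, then $u_i$ and $d_j$ have the same source or the
same target, so both products vanish. If $0<|i-j|<n$, the moves involve four
distinct places, so only the powers of $q$ need comparing. For $i<j$, each
move puts a bead into the interval jumped by the other. For $i>j$, each takes
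a bead out of it. So the move performed second gains a factor $q$ in the first
case and $q^{-1}$ in the second, whichever move it is.
\end{proof}

Let $U_i=1+xu_i$ and $D_i=1+yd_i$, and define
\[
V(x)=\sum_{k\ge0}V_kx^k=\cdots U_1U_0U_{-1}\cdots,\qquad
V^*(y)=\sum_{k\ge0}V_k^*y^k=\cdots D_{-1}D_0D_1\cdots.
\]
By Lemma \ref{lem:strip}, $V_k$ adds a horizontal strip of $k$ ribbons in all
possible ways, with coefficient $q^s$.

\section{The Commutation Relation}

Define a diagonal operator $K_i$ by
\[
K_i\ket\la=\kappa_m(xy)\ket\la,\qquad
m=\#\{\text{beads of $\la$ at } i,i+1,\dots,i+n-1\}.
\]

\begin{lem}\label{lem:exchange}
For every $i$ we have $D_iK_{i+1}U_i=U_iK_iD_i$.
\end{lem}
\begin{proof}
If the places $i$ and $i+n$ of $\la$ are both occupied or both empty, then
$U_i$ and $D_i$ fix $\ket\la$, and $K_i\ket\la=K_{i+1}\ket\la$. The remaining
partitions fall into pairs $\la,\mu$ with $u_i\ket\la=q^s\ket\mu$. Put
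$a=q^sx$ and $b=q^sy$. The window of $K_i$ contains $s+1$ beads of $\la$ and
$s$ beads of $\mu$, and for $K_{i+1}$ these numbers are interchanged. Also
$\kappa_s(xy)=(1-ab)\kappa_{s+1}(xy)$. After division by $\kappa_{s+1}(xy)$,
the claim in the basis $\ket\la,\ket\mu$ reads
\[
\mat1b01\mat{1-ab}001\mat10a1=\mat10a1\mat100{1-ab}\mat1b01 .
\]
Both sides equal $\left(\begin{smallmatrix}1&b\\a&1\end{smallmatrix}\right)$.
\end{proof}

\begin{thm}\label{thm:A}
We have $V^*(y)V(x)=\kappa_n(xy)\,V(x)V^*(y)$.
\end{thm}
\begin{proof}
For $-N\le i\le N+1$ let
\[
Z_i=(U_N\cdots U_i)(D_{-N}\cdots D_{i-1})\,K_i\,
(U_{i-1}\cdots U_{-N})(D_i\cdots D_N).
\]
In the middle of $Z_{i+1}$ replace $D_iK_{i+1}U_i$ by $U_iK_iD_i$, and then
move $U_i$ to the left and $D_i$ to the right by Lemma \ref{lem:rel}(c). The
result is $Z_i$. Hence $Z_{N+1}=Z_{-N}$, that is,
\[
(D_{-N}\cdots D_N)K_{N+1}(U_N\cdots U_{-N})
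=(U_N\cdots U_{-N})K_{-N}(D_{-N}\cdots D_N).
\]
Apply this to a fixed $\ket\la$ and work modulo a fixed power of $x$. All
partitions that occur have size at most some $M$ independent of $N$, so they
have beads at every place $\le-M$ and at no place $>M$. For $N\ge M+n$ they
are killed by $u_i$ and $d_i$ whenever $|i|>N$, while $K_{N+1}$ acts on them
as $1$ and $K_{-N}$ as $\kappa_n(xy)$.
\end{proof}

\section{The Heisenberg Action}

We now show that \eqref{eq:A} implies \eqref{eq:B}.

\begin{lem}\label{lem:normal}
Let $C$ be an operator on $\F$ which is homogeneous of positive degree and has
matrix entries in $\Z[q]$. If $C^*C=CC^*$, then $C=0$.
\end{lem}
\begin{proof}
We show that $C\ket\la=0$ by induction on $|\la|$. The vector $C^*\ket\la$ is
a combination of smaller partitions, so $CC^*\ket\la=0$. Therefore
\[
\sum_\mu\bra\mu C\ket\la^2=\bra\la C^*C\ket\la=\bra\la CC^*\ket\la=0,
\]
and a sum of squares of real polynomials vanishes only if every term does.
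\end{proof}

\begin{thm}\label{thm:commute}
The operators $V_k$ commute with one another.
\end{thm}
\begin{proof}
By Theorem \ref{thm:A}, conjugation by $V^*(y)$ multiplies $V(x)$ by a scalar.
It therefore fixes
\[
W=V(x)V(z)V(x)^{-1}V(z)^{-1}.
\]
Let $C$ be the coefficient of $x^az^b$ in $W$, where $a+b>0$. Then $C$
commutes with every $V_k^*$. But $C$ is a noncommutative polynomial in the
$V_k$ with integer coefficients, so $C^*$ is one in the $V_k^*$, and $C$
commutes with $C^*$. Since $C$ has degree $n(a+b)$, Lemma \ref{lem:normal}
gives $C=0$. Thus $W=1$.
\end{proof}

We may now define $f(V)$, for $f\in\Lambda(q)$, by the algebra map
$h_k\mapsto V_k$. For $k\ge1$ put $B_{-k}=p_k(V)$ and $B_k=B_{-k}^*$, so that
\begin{equation}\label{eq:log}
\log V(x)=\sum_{k\ge1}B_{-k}\frac{x^k}k,\qquad
\log V^*(y)=\sum_{k\ge1}B_k\frac{y^k}k .
\end{equation}

\begin{corollary}\label{cor:hei}
The operators $B_k$ satisfy the defining relations
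$[B_k,B_l]=k\,a_{|k|}\,\delta_{k,-l}$ of the Heisenberg algebra $H$.
\end{corollary}
\begin{proof}
For indices of the same sign use Theorem \ref{thm:commute}. Next take
logarithms in $V^*(y)V(x)V^*(y)^{-1}=\kappa_n(xy)V(x)$. The coefficient of
$x^k$ gives $[V^*(y),B_{-k}]=a_ky^kV^*(y)$. The right side commutes with
$V^*(y)$, so the chain rule for the derivation $[\,\cdot\,,B_{-k}]$ yields
$[\log V^*(y),B_{-k}]=a_ky^k$.
\end{proof}

\begin{remark}\label{rem:kms}
Lascoux, Leclerc and Thibon \cite{LLT,LT} showed that, in the action of
\cite{KMS}, the operators obtained from $h_k$ by substituting $B_{-r}$ or
$B_r$ for each $p_r$ respectively add or remove horizontal strips of $k$
ribbons, with coefficient $(-q)^{-s}$. So their action is ours after the
change of parameter $q\mapsto-q^{-1}$. In \cite{Lam1} this change is part of
the definition of $\Phi$. We keep the parameter of the ribbon functions
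throughout, which makes $\Phi$ linear over $\C(q)$.
\end{remark}

\part{Ribbon Functions}\label{part:sym}

\section{The Map $\Phi$}

The definition of a semistandard ribbon tableau says that
\begin{equation}\label{eq:G}
\G_{\la/\mu}(x_1,\dots,x_m;q)=\bra\la V(x_m)\cdots V(x_1)\ket\mu .
\end{equation}

\begin{prop}\label{prop:sym}
Each $\G_{\la/\mu}$ is a symmetric function, and
$\ip{\G_{\la/\mu},f}=\bra\la f(V)\ket\mu$ for all $f\in\Lambda(q)$.
\end{prop}
\begin{proof}
Symmetry follows from \eqref{eq:G} and Theorem \ref{thm:commute}. For
$f=h_\alpha$, both sides of the formula are the coefficient of
$\mathbf x^\alpha$ in $\G_{\la/\mu}$.
\end{proof}

Let $\Phi:\F\to\Lambda(q)$ be the linear map with
$\Phi\ket\la=\G_\la=\G_{\la/\tilde\la}$. Here is the main theorem.

\begin{thm}[Lam]\label{thm:map}
For all $f\in\Lambda(q)$ and $v\in\F$,
\[
\Phi\bigl(f(V)v\bigr)=\Upsilon(f)\,\Phi(v),\qquad
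\Phi\bigl(f(V)^*v\bigr)=f^\perp\Phi(v).
\]
In particular $\Phi$ is a homomorphism of $H$-modules, where for $k\ge1$ the
generators $B_{-k}$ and $B_k$ act on $\Lambda(q)$ as $a_kp_k$ and
$k\,\partial/\partial p_k$.
\end{thm}
\begin{proof}
Let $\varepsilon(v)$ be the sum of the coefficients of the $n$-cores in $v$.
Taking adjoints in \eqref{eq:G} gives
\[
\Phi(v)(x_1,\dots,x_m)=\varepsilon\bigl(V^*(x_1)\cdots V^*(x_m)v\bigr).
\]
Replace $v$ by $V(t)v$ and move $V(t)$ to the left by Theorem \ref{thm:A}.
Adding a ribbon never produces a core, so $\varepsilon\circ V(t)=\varepsilon$,
and we get
\begin{equation}\label{eq:main}
\Phi\bigl(V(t)v\bigr)=\prod_i\kappa_n(x_it)\cdot\Phi(v).
\end{equation}
By \eqref{eq:kernel}, this is the first formula for $f=h_k$. Replacing $v$ by
$V^*(t)v$ instead simply adjoins the variable $t$ to $\Phi(v)$, which is the
second formula for $f=h_k$. The set of $f$ satisfying both formulae for all
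$v$ is a subalgebra, and the $h_k$ generate $\Lambda(q)$.
\end{proof}

Lam's theorem also gives the images of certain global basis vectors. We recall
their definition from \cite{LT1,LT}, in our parameter. The space $\F$ has a
bar involution which inverts $q$, fixes $\ket\emptyset$ and commutes with
$B_{-k}$ for $k\ge1$. The vector $G_\mu$ is the unique bar invariant element
of $\ket\mu+\sum_\nu q\Z[q]\ket\nu$.

\begin{corollary}\label{cor:global}
We have $\Phi(G_{n\la})=s_\la[(1+q^2+\cdots+q^{2(n-1)})X]$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:map} it suffices to check the formula
$G_{n\la}=s_\la(V)\ket\emptyset$ of \cite{LT}. The right side is bar
invariant, and its coefficient of $\ket\mu$ is
$\ip{\G_{\mu/\emptyset},s_\la}\in\Z[q]$. A ribbon tableau of shape
$\mu/\emptyset$ and spin $0$ is an ordinary tableau with its rows stretched by
a factor $n$. So at $q=0$ this coefficient is $\delta_{\mu,n\la}$.
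\end{proof}

\section{The Pieri and Cauchy Formulae}

Since $u_i^2=0$, we have
\[
\sum_{k\ge0}e_k(V)x^k=V(-x)^{-1}=\cdots U_{-1}U_0U_1\cdots.
\]
Thus $e_k(V)$ adds $k$ ribbons in decreasing order of position. Conjugation of
diagrams reverses the order of positions, so $e_k(V)$ adds vertical ribbon
strips, with coefficient $q^s$.

\begin{thm}[Ribbon Pieri Rule]\label{thm:pieri}
For every partition $\la$ and every $k\ge1$,
\[
\Upsilon(h_k)\,\G_\la=\sum_\mu q^{s(\mu/\la)}\G_\mu,\qquad
h_k^\perp\G_\la=\sum_\nu q^{s(\la/\nu)}\G_\nu,
\]
where $\mu/\la$ and $\la/\nu$ run over horizontal strips of $k$ ribbons. The
same formulae hold with $e_k$ and vertical strips.
\end{thm}
\begin{proof}
Take $v=\ket\la$ and $f=h_k$ or $f=e_k$ in Theorem \ref{thm:map}.
\end{proof}

\begin{thm}[Ribbon Cauchy Identity]\label{thm:cauchy}
For every partition $\mu$,
\[
\sum_\la\G_\la(X;q)\,\G_{\la/\mu}(Y;q)
=\G_\mu(X;q)\prod_{i,j}\kappa_n(x_iy_j).
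\]
In particular, for every $n$-core $\delta$,
\[
\sum_{\tilde\la=\delta}\G_\la(X;q)\,\G_\la(Y;q)
=\prod_{i,j}\prod_{k=0}^{n-1}\frac1{1-q^{2k}x_iy_j}.
\]
\end{thm}
\begin{proof}
Evaluate $\Phi\bigl(V(y_m)\cdots V(y_1)\ket\mu\bigr)$ once by \eqref{eq:G} and
once by \eqref{eq:main}. For the second statement note that $\G_\delta=1$.
\end{proof}

\section{The Involution $\omega_n$}

Following \cite{Lam1}, define $\omega_n$ on a homogeneous element of degree
$d$ by
\[
\omega_n\bigl(f(X;q)\bigr)=q^{(n-1)d}\,\omega f(X;q^{-1}).
\]
It is visibly a $\C$-algebra involution of $\Lambda(q)$, and it sends $s_\la$
to $q^{(n-1)|\la|}s_{\la'}$.

\begin{thm}\label{thm:inv}
For every skew shape, $\omega_n(\G_{\la/\mu})=\G_{\la'/\mu'}$. For every
$n$-core $\delta$,
\[
\sum_{\tilde\la=\delta}q^{(n-1)d(\la)}\,\G_{\la'}(X;q)\,\G_\la(Y;q^{-1})
=\prod_{i,j}\prod_{k=0}^{n-1}(1+q^{2k}x_iy_j),
\]
where $d(\la)=|\la/\delta|/n$ is the number of ribbons.
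\end{thm}
\begin{proof}
Let $\la/\mu$ consist of $d$ ribbons. By Proposition \ref{prop:sym}, the
coefficient of $\mathbf x^\alpha$ in $\omega\G_{\la/\mu}$ is
$\bra\la e_\alpha(V)\ket\mu$, which counts chains of vertical strips by spin.
Conjugation turns these chains into semistandard tableaux of shape $\la'/\mu'$
and changes the spin $s$ of each ribbon to $n-1-s$. Hence
\[
\omega\G_{\la/\mu}(X;q)=q^{(n-1)d}\,\G_{\la'/\mu'}(X;q^{-1}).
\]
Inverting $q$ gives the first claim. For the second, apply $\omega$ in the
variables $Y$ to the Cauchy identity for the core $\delta'$.
\end{proof}

\part{Combinatorics}\label{part:comb}

\section{Border Ribbon Strips}

It remains to describe the operators $B_k$ by tilings. The next definition is
Lam's. As in the examples of \cite{Lam1}, its conditions concern the given
ribbons and not only the shape that they fill.

\begin{definition}\label{def:border}
A \emph{border ribbon strip} of shape $\mu/\la$ is a sequence
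$S=(T_1,\dots,T_a)$ of non-empty horizontal ribbon strips, $a\ge1$, which give
$\mu$ when added to $\la$ in this order. We require that $T_1$ be connected,
and that for $l\ge2$ each connected component $C$ of $T_l$ satisfy:
\begin{enumerate}
\item the ribbons of $T_{l-1}$ and $C$ together are not a horizontal strip;
\item no proper substrip of $C$ which can be added after $T_{l-1}$ has
property (1).
\end{enumerate}
The \emph{height} $h(S)$ is one less than the total number of components of
the $T_l$. We put $\XX_k^{\mu/\la}(q)=\sum_S(-1)^{h(S)}q^{s(S)}$, summed over
the border ribbon strips of shape $\mu/\la$ with $k$ ribbons.
\end{definition}

We translate this into a condition on positions. Say that a set $T\subset\Z$
\emph{covers} $i$ if it contains some $j$ with $i<j\le i+n$. Call a sequence
$(T_1,\dots,T_a)$ of non-empty finite sets of integers \emph{admissible} if
\begin{quote}
every entry of every $T_l$, except the largest entry of $T_1$, is covered by
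exactly one of $T_l$ and $T_{l-1}$.
\end{quote}
Here $T_0=\emptyset$. The \emph{height} of such a sequence is the number of
entries covered by the preceding set.

\begin{lem}\label{lem:admissible}
A sequence of non-empty horizontal strips, added successively to $\la$, is a
border ribbon strip if and only if its sequence of sets of positions is
admissible. The two heights agree.
\end{lem}
\begin{proof}
Two ribbons whose positions differ by at most $n$ contain squares on equal or
adjacent diagonals. One of these squares is weakly north-west of the other, so
the ribbons lie in the same component of the skew shape, and the tiling
dictates which is added first. Ribbons whose positions differ by more than $n$
share no edge, and can be interchanged when added consecutively.

It follows that the components of $T_l$ are its maximal runs of positions with
gaps at most $n$. Their last entries are exactly the entries not covered by
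$T_l$. It also follows that the substrips of a component which can be added
after $T_{l-1}$ are its initial segments $C'$.

If $T_{l-1}$ covers an entry of $C'$, some ribbon must precede one of smaller
position, so $T_{l-1}\cup C'$ is not a horizontal strip by Lemma
\ref{lem:strip}. If it covers none, the interchanges above sort these ribbons
into increasing order, strictly so since $u_i^2=0$, and $T_{l-1}\cup C'$ is a
horizontal strip. Thus (1) and (2) say that $T_{l-1}$ covers the last entry of
$C$ and no other. Finally, $T_1$ is connected exactly when it covers all of
its entries but the largest.
\end{proof}

In particular the shape of a border ribbon strip is connected, so this further
requirement in \cite{Lam1} is automatic.

\section{The Murnaghan--Nakayama Rule}

\begin{thm}[Ribbon Murnaghan--Nakayama Rule]\label{thm:mn}
For $k\ge1$ we have
\[
\bra\mu B_{-k}\ket\la=\bra\la B_k\ket\mu=\XX_k^{\mu/\la}(q).
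\]
Consequently
\[
a_kp_k\,\G_\la=\sum_\mu\XX_k^{\mu/\la}(q)\,\G_\mu,\qquad
k\frac{\partial}{\partial p_k}\G_\la=\sum_\nu\XX_k^{\la/\nu}(q)\,\G_\nu .
\]
\end{thm}
\begin{proof}
By Theorem \ref{thm:map} only the first statement needs proof. Fix $N$, and
put $A_i=U_N\cdots U_i$ and $L_i=A_i^{-1}\,x\,\partial_xA_i$, with
$L_{N+1}=0$. By \eqref{eq:log}, $L_{-N}$ tends to $\sum_kB_{-k}x^k$ as
$N\to\infty$. The product rule and Lemma \ref{lem:rel}(a) give
\begin{equation}\label{eq:rec}
L_i=(1-xu_i)L_{i+1}(1+xu_i)+xu_i=L_{i+1}+xu_i+x[L_{i+1},u_i].
\end{equation}

For a finite set $T$, let $u_T$ be the product of the $u_j$, $j\in T$, with
smaller indices acting first. For an admissible $S=(T_1,\dots,T_a)$ with $|S|$
entries in all, let $u_S=u_{T_a}\cdots u_{T_1}$. Put
\[
Q_i=\sum_S(-1)^{h(S)}x^{|S|}u_S,
\]
summed over admissible sequences with entries in $[i,N]$. We have $Q_{N+1}=0$,
so by Lemma \ref{lem:admissible} it is enough to show that the $Q_i$ also
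satisfy \eqref{eq:rec}.

The sequences without $i$ contribute $Q_{i+1}$. Those containing $i$ more than
once contribute $0$, by Lemma \ref{lem:rel}(a). The sequence $(\{i\})$
contributes $xu_i$. Consider any other sequence containing $i$ once. The entry
$i$ covers nothing, so it can form a set by itself only at the end of the
sequence. Deleting it therefore leaves an admissible $S=(T_1,\dots,T_a)$ with
entries greater than $i$.

Conversely, given such an $S$, insert $i$ into $T_l$, where $1\le l\le a+1$
and $T_{a+1}=\emptyset$. The operator becomes
\[
w_l=u_{T_a}\cdots u_{T_l}\,u_i\,u_{T_{l-1}}\cdots u_{T_1}.
\]
Let $c_l$ be $1$ if $T_l$ covers $i$, and $0$ otherwise. The new sequence is
admissible exactly when $c_l\ne c_{l-1}$, and its sign is then that of $S$
times $c_l-c_{l-1}$. If $c_l=0$ and $l\le a$, then $w_l=w_{l+1}$ by Lemma
\ref{lem:rel}(b). Since $c_0=c_{a+1}=0$, we find
\[
\sum_{l=1}^{a+1}(c_l-c_{l-1})w_l=\sum_{l=1}^ac_l(w_l-w_{l+1})
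=w_1-w_{a+1}=[u_S,u_i].
\]
So these sequences contribute $x[Q_{i+1},u_i]$, as required.
\end{proof}

The formal equivalence of the Pieri, dual Pieri and Murnaghan--Nakayama rules
in \cite{Lam1} follows as well. Suppose $\Lambda(q)$ acts on a vector space
containing vectors $v_\la$. Each of the three rules says that
$\ket\la\mapsto v_\la$ intertwines $f(V)$ with $f$ for all $f$ in one of the
generating sets $\{h_k\}$, $\{e_k\}$, $\{p_k\}$. So each implies the others.
The lowering rules are treated in the same way, using $f(V)^*$.

\begin{example}
Unwinding \eqref{eq:rec} gives
\[
B_{-k}=\sum_{i_1>\cdots>i_k}[\cdots[[u_{i_1},u_{i_2}],u_{i_3}],\dots,u_{i_k}],
\]
which expands into a signed sum of hook words of the kind found in \cite{FG}.
For $n=k=2$, the commutators acting non-trivially on $\ket\emptyset$ are
$[u_2,u_0]$, $[u_1,u_{-1}]$, $[u_0,u_{-1}]$, $[u_0,u_{-2}]$ and
$[u_{-1},u_{-3}]$. In this order they give the five terms of
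\[
(1+q^4)p_2=\G_{(4)}+q\G_{(3,1)}+(q^2-1)\G_{(2,2)}-q\G_{(2,1,1)}
-q^2\G_{(1,1,1,1)},
\]
in agreement with the computation in \cite{Lam1}.
\end{example}

\end{document}
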